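\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\FED}{\textsc{Fast\-Efficient\-Delivery}\xspace}
\newcommand{\CD}{\textsc{Combined\-Delivery}\xspace}
\newcommand{\SSum}{\textsc{SubsetSum}\xspace}
\newcommand{\XC}{\textsc{ExactCover}\xspace}
\newcommand{\psat}{\textsc{Planar3SAT}\xspace}
\newcommand{\pw}{\omega}
\newcommand{\pv}{\upsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bigO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\tikzset{
  slow/.style={draw,fill=white,rectangle,inner sep=1pt,minimum size=8pt},
  fast/.style={fill,circle,inner sep=0pt,minimum size=7pt},
  bare/.style={fill,circle,inner sep=0pt,minimum size=3pt}}

\title{A short hardness proof for fast delivery\\ by energy-efficient agents}
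\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A team of mobile agents, each with its own velocity and rate of energy
consumption, has to move one package between two nodes of a graph. The main
hardness theorem of B\"artschi, Graf and Mihal\'ak (MFCS 2018) states that
finding a schedule of least energy among the fastest ones is NP-hard, even on
planar graphs.

We prove this theorem by a reduction from \SSum whose analysis consists of two
inequalities. The graph is a tree with three leaves, so the proof also settles
the question about trees raised in that work. A second reduction, from \XC,
gives strong NP-hardness on planar graphs without using planar satisfiability.
Finally, we deduce that minimizing any fixed proper convex combination of time
and energy is NP-hard on trees.
\end{abstract}

\section{Introduction}

When several robots relay a package, the quick ones need not be the economical
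ones. For a single package, each of the two natural objectives is tractable by
itself: a fastest schedule~\cite{BGM,CEP} and a schedule of least
energy~\cite{STACS} can both be computed in polynomial time. So can a fastest
schedule among those of least energy~\cite{BT}. For the opposite order of
priorities, B\"artschi, Graf and Mihal\'ak state NP-hardness on planar
graphs~\cite[Theorem~7]{BGM}. The purpose of this note is to give a simple proof
of that theorem.

\paragraph{The model.}
We work in the model of~\cite{BGM}. An instance consists of an undirected graph
with positive edge lengths, a source $s$, a target $t$, and agents standing on
nodes. An agent with \emph{velocity} $\pv>0$ and \emph{weight} $\pw\geq 0$ covers
a distance $d$ in time $d/\pv$ and spends energy $\pw d$ on it, with or without
the package. Waiting is free. The package lies at $s$ at time $0$ and has at most
one carrier at a time. It can be dropped and picked up instantaneously at any
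point, including points inside edges. For a schedule that brings it to $t$, we
write $\T$ for the arrival time and $\E$ for the energy spent by all agents
together. As in~\cite{BGM}, the package follows a simple path. This loses nothing:
instead of making a round trip, the package can lie still while all agents move
as before.

\FED asks for a schedule with lexicographically smallest $(\T,\E)$. For a fixed
$\epsilon\in(0,1)$, \CD asks for one with smallest $\epsilon\T+(1-\epsilon)\E$.

\paragraph{Our contribution.}
In Section~\ref{sec:trees} we prove that \FED is NP-hard on trees with three
leaves, and hence on planar graphs. The idea is to make the energy budget so
tight that no agent can afford to move without the package. Handovers then occur
at nodes only, and the edges covered by fast agents must have a prescribed total
length. Since the problem is polynomial on paths~\cite[Theorem~13]{BGM}, three
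leaves are the fewest possible unless $\mathrm{P}=\mathrm{NP}$. The complexity on
trees was posed as an open question in~\cite{BGM}.

Sections~\ref{sec:prelim} and~\ref{sec:trees} form a complete proof of the
theorem. The construction in~\cite{BGM} has the further feature that its numbers
are polynomially bounded. We obtain this as well, by an independent reduction in
Section~\ref{sec:strong}. Section~\ref{sec:combined} treats \CD. The only outside
results we use are the NP-hardness of \SSum and of \XC.

\paragraph{Comparison to related work.}
The only earlier argument for the theorem that we know of is the one
in~\cite{BGM}. It starts from a restricted form of \psat~\cite{Lichtenstein},
rewires a plane embedding of the formula into variable and clause gadgets, and
synchronizes the agents of these gadgets. As specified there, it also overlooks a
schedule with a handover inside an edge; see Appendix~\ref{app:earlier}.

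Two of our ingredients come from that paper. One is the gadget that imposes a
deadline (Lemma~\ref{lem:deadline}). The other, used only in
Section~\ref{sec:strong}, is a chain of two-way route choices along which costly
fast agents alternate with free slow agents arriving over long edges. What we add
there is a choice of increasing weights and a sum-of-squares argument, which lets
two hubs replace the planar formula.

Encoding a number problem by two opposing budgets is familiar from
weight-constrained shortest paths~\cite[ND30]{GJ}. Hardness on paths is known for
other delivery models, in which agents have limited batteries~\cite{CJMW} or
restricted movement areas~\cite{ELS,BHL}. In particular, Bartlmae, Hene and
Luo~\cite{BHL} reduce from \textsc{Partition} with two velocities and, as we do,
separate the items by long intervals. Those proofs rely on restrictions on the
individual agents that are absent here. Huynh and Mitchell~\cite{HM} recently
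studied time and energy as separate objectives in the Euclidean plane.

\section{Preliminaries}
\label{sec:prelim}

The following two problems are NP-complete~\cite{Karp,GJ}.
\begin{description}
\item[\textnormal{\SSum:}] Given positive integers $a_1,\dots,a_m$ and $B$, is
there a set $I\subseteq\{1,\dots,m\}$ with $\sum_{i\in I}a_i=B$?
\item[\textnormal{\XC:}] Given nonempty sets $S_1,\dots,S_m$ with union
$\{1,\dots,r\}$, do some of them form a partition of $\{1,\dots,r\}$?
\end{description}

\paragraph{Imposing a deadline.}
Let $G$ be a graph with source $s$, a node $z$, and agents of velocity at most
$2$. For $D>0$, a \emph{$(D,W)$-schedule} is a schedule in $G$ that brings the
package to $z$ by time $D$ with energy at most $W$. Following~\cite{BGM}, we attach
two new leaves $p$ and $t$ to $z$ by edges of length $4D$, and put an
\emph{express agent} $(\pv=4,\pw=0)$ on $p$. Call the resulting instance, with
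target $t$, $G^+$.

\begin{lemma}
\label{lem:deadline}
Every schedule for $G^+$ has $\T\geq 2D$. There is one with $\T=2D$ and
$\E\leq W$ if and only if $G$ has a $(D,W)$-schedule.
\end{lemma}
\begin{proof}
If the express agent never carries the package, the edge $\{z,t\}$ alone takes
time at least $2D$. Otherwise, follow the express agent until it picks up the
package, and the package from then on. This is a walk from $p$ to $t$, of length at
least $8D$, at velocity at most $4$. Thus $\T\geq 2D$.

The edge $\{z,t\}$ always takes time at least $D$. So if $\T=2D$, the package is at
$z$ by time $D$, and until then the express agent cannot have moved it. Replacing
visits of other agents to the new edges by waiting at $z$, we get a schedule in $G$
that uses no more energy. Conversely, the express agent can collect the package at
$z$ at time $D$ and deliver it at time $2D$ for free.
\end{proof}

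An optimum of \FED on $G^+$ therefore tells us whether $G$ has a $(D,W)$-schedule.
It remains to show that this question is NP-hard.

\section{Least energy among the fastest schedules}

\subsection{NP-hardness on trees}
\label{sec:trees}

\paragraph{Delivery graph and agents.}
Given an instance of \SSum, let $G$ be a path from $s$ (left) to $z$ (right) whose
$2m$ edges have lengths
\[
  B+1,\ a_1,\ B+1,\ a_2,\ \dots,\ B+1,\ a_m .
\]
We call these edges alternately \emph{spacers} and \emph{items}. Put a slow agent
$(\pv=1,\pw=1)$ on the left end of every spacer and a fast agent $(\pv=2,\pw=2)$ on
the left end of every item; see Figure~\ref{fig:tree}. With $L$ the length of the
path, set
\[
  D=L-B/2,\qquad W=L+B .
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
\node[slow,label=below:$s$] (v0) at (0,0) {};
\node[fast] (v1) at (1.8,0) {};
\node[slow] (v2) at (2.8,0) {};
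\node[fast] (v3) at (4.6,0) {};
\node[slow] (v4) at (5.9,0) {};
\node[slow] (v5) at (7.2,0) {};
\node[fast] (v6) at (9,0) {};
\node[bare,label=below:$z$] (z) at (10.1,0) {};
\node[bare,label=right:{$p$ (express)}] (p) at (12.4,0.6) {};
\node[bare,label=right:$t$] (t) at (12.4,-0.6) {};
\draw (v0) -- node[above]{$B+1$} (v1) -- node[above]{$a_1$} (v2)
      -- node[above]{$B+1$} (v3) -- node[above]{$a_2$} (v4);
\draw[dotted,thick] (v4) -- (v5);
\draw (v5) -- node[above]{$B+1$} (v6) -- node[above]{$a_m$} (z);
\draw (z) -- node[above]{$4D$} (p);
\draw (z) -- node[below]{$4D$} (t);
\end{tikzpicture}
\caption{The tree $G^+$. Squares are slow agents and large discs are fast agents.}
\label{fig:tree}
\end{figure}

\begin{lemma}
\label{lem:subset}
$G$ has a $(D,W)$-schedule if and only if $\sum_{i\in I}a_i=B$ for some set $I$.
\end{lemma}
\begin{proof}
Given $I$, let the $i$th slow agent carry the package over the $i$th spacer. If
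$i\in I$, the $i$th fast agent takes it over the $i$th item; otherwise the slow agent
continues over that item. This takes time $L-B/2$ and energy $L+B$.

Conversely, take a $(D,W)$-schedule. Let $F$ be the distance over which fast agents
carry the package, and let $U$ be the total distance that agents travel without it.
Counting time and energy gives
\[
  L-F/2\ \leq\ L-B/2
  \qquad\text{and}\qquad
  L+F+U\ \leq\ L+B .
\]
Hence $F=B$ and $U=0$. As $U=0$, every agent stays on its starting node until the
package arrives, and stays behind for good once the package moves on without it.
So the carrier changes only at nodes, and $F=B$ is the total length of a set of
whole edges. Spacers are longer than $B$, so all these edges are items.
\end{proof}

The tree $G^+$ has integer edge lengths and is computable in polynomial time.
Lemmas~\ref{lem:deadline} and~\ref{lem:subset} now give the theorem.

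\begin{theorem}
\label{thm:main}
\FED is NP-hard on planar graphs. This holds even for trees with three leaves,
three types of agents, and at most one agent per node.
\end{theorem}

\subsection{Strong NP-hardness on planar graphs}
\label{sec:strong}

To get by with small numbers, we let the package choose between an upper and a
lower route for each set of an \XC instance. The upper route will mean that the set
belongs to the cover.

\paragraph{Parameters.}
List the elements of $S_1$, then those of $S_2$, and so on, as $e_1,\dots,e_N$. Note
that $1\leq e_i\leq N$. The indices that come from one set form a \emph{block}. Put
$K=2N^3$, $g_0=0$, and
\[
  g_i=iK+e_i,\qquad
  w_i=1+\sum_{j<i}e_j,\qquad
  W=2\sum_{i=1}^N w_i(g_i-g_{i-1}),
\]
where $w_i$ is defined for $i=N+1$ too. The $g_i$ increase, and
$W\geq 2g_N>(N+1)K$. Finally, let $M=2W$, $L=3NM$ and $D=L-g_N$.

\paragraph{Delivery graph and agents.}
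Take two copies of the interval $[0,L]$, the upper and the lower \emph{track}. Glue
them together at position $0$, and at position $3iM$ whenever $i$ ends a block. The
result is a chain of cycles, one per set, from $s=0$ to $z=L$. On each track,
\emph{station} $i$ is a node at position $x_i=(3i-2)M$, and \emph{checkpoint} $i$ is
the point at position $x_i+M$, for $1\leq i\leq N$. Each track has its own
\emph{hub}, joined to each of its stations $i$ by an edge of length $x_i-(i+1)K$.
There are three groups of agents (Figure~\ref{fig:tracks}).
\begin{itemize}
\item Both stations $i$ hold a fast agent $(\pv=2,\pw=w_i)$.
\item For each $i$ there is a slow agent $(\pv=1,\pw=0)$ with \emph{label} $e_i$. It
stands on a leaf of its own, at distance $K-e_i$ from a hub. For each label, exactly
one of these leaves is attached to the upper hub, and the others to the lower hub.
\item One more slow agent, with label $0$, stands on $s$.
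\end{itemize}
Drawing one hub above the chain and the other below it shows that this graph $G$,
and hence $G^+$, is planar.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,xscale=1.15,yscale=0.85]
\foreach \k in {1,-1}{
  \draw (0,0) -- (1,0.5*\k) -- (5,0.5*\k) -- (6,0)
        -- (7,0.5*\k) -- (8,0.5*\k) -- (9,0);
  \foreach \x in {1,4,7}{
    \draw[gray] (4,1.6*\k) -- (\x,0.5*\k);
    \node[fast] at (\x,0.5*\k) {};
    \draw (\x+1,0.5*\k-0.13) -- (\x+1,0.5*\k+0.13);}
  \node[bare] at (4,1.6*\k) {};}
\draw (3.4,2.2) -- (4,1.6) -- (4.6,2.2);
\draw (4,-1.6) -- (4,-2.2);
\node[slow] at (3.4,2.2) {$1$};
\node[slow] at (4.6,2.2) {$2$};
\node[slow] at (4,-2.2) {$2$};
\node[slow,label=left:$s$] at (0,0) {$0$};
\node[bare] at (6,0) {};
\node[bare,label=right:$z$] at (9,0) {};
\node at (3,0) {$S_1$};
\node at (7.5,0) {$S_2$};
\end{tikzpicture}
\caption{The graph $G$ for $S_1=\{1,2\}$ and $S_2=\{2\}$, not to scale. Large discs
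are stations, ticks are checkpoints, and squares are slow agents with their labels.}
\label{fig:tracks}
\end{figure}

\paragraph{Leads.}
If an agent or the package is at track position $x$ at time $\tau$, we call $x-\tau$
its \emph{lead}. Meeting the deadline means reaching $z$ with lead at least $g_N$. An
agent with label $h\geq1$ that walks straight through its hub to station $i$ arrives
there with lead $iK+h$.

Going from station $i$ through a hub to station $j$ covers a distance of at least
$x_i+x_j-2(N+1)K\geq |x_i-x_j|+M$. Consequently:
\begin{itemize}
\item[$(*)$] A walk between track positions $x$ and $x'$ has length at least $|x-x'|$,
and at least $|x-x'|+M$ if it visits a hub.
\end{itemize}
In particular, the lead of a slow agent never increases.

\begin{lemma}
\label{lem:cover}
$G$ has a $(D,W)$-schedule if and only if there is an exact cover.
\end{lemma}
\begin{proof}
Given an exact cover, take the upper track in its blocks and the lower track in all
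others. We can assign to each visited station $i$ its own agent with label $e_i$ from
the adjacent hub. That agent walks to the station and onwards along the route without
stopping, so it has lead $g_i$. The agent on $s$ brings the package to station $1$
with lead $g_0$. When the package reaches station $i$ with lead $g_{i-1}$, the fast
agent there carries it for a distance $2(g_i-g_{i-1})<M$. It thereby catches up with
the assigned slow agent, which takes the package to the next station, or to $z$. The
energy is $W$ and the final lead is $g_N$.

Conversely, take a $(D,W)$-schedule. The fast agents travel at most $W<M$ in total.
The route of the package therefore has length at most $D+W<L+M$. By $(*)$ it avoids
the hubs, so it follows one track through each block. Let $A_i$ be the agent that
brings the package to checkpoint $i$, and let $\ell_i$ be the lead at that moment. No
fast agent can reach a checkpoint, so $A_i$ is slow; let $h_i$ be its label. We regard
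$s$ as checkpoint $0$, with $\ell_0=0$, and write $\mu_i=\ell_i-g_i$.

\emph{The budget bounds the leads from below.}
Between checkpoints $i-1$ and $i$, only the fast agents of the stations $i$ can raise
the lead of the package, and each unit of lead costs them energy at least $2w_i$. Hence
$2\sum_i w_i(\ell_i-\ell_{i-1})\leq W$. After checkpoint $N$ the lead cannot rise, so
$\mu_N\geq0$. By the definition of $W$ and summation by parts,
\begin{equation}
\label{eq:lower}
  0\ \geq\ \sum_{i=1}^N w_i(\mu_i-\mu_{i-1})
   \ =\ w_{N+1}\mu_N-\sum_{i=1}^N e_i\mu_i
   \ \geq\ -\sum_{i=1}^N e_i\mu_i .
\end{equation}

\emph{The slow agents bound the leads from above.}
Call $i$ \emph{good} if $A_i$ comes from the hub of the track that the package uses at
checkpoint $i$, and $A_i\notin\{A_1,\dots,A_{i-1}\}$. Otherwise call $i$ \emph{bad}.
We claim that
\begin{equation}
\label{eq:upper}
  \ell_i\leq iK+h_i\ \text{ for all $i$},\qquad
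  \ell_i\leq (i-1)K+h_i\ \text{ for bad $i$}.
\end{equation}
If $A_i$ starts on $s$, then $\ell_i\leq0$. Otherwise $A_i$ first enters the tracks at
some station $j$ adjacent to its hub, with lead at most $jK+h_i$. If $j<i$, both bounds
follow. If $j>i$, or if $j=i$ and this station is not on the route of the package, then
$A_i$ must revisit a hub or walk left for a distance $M$ to reach the checkpoint. This
loses a lead of at least $M$, so $\ell_i\leq NK+N-M<0$. In the remaining case $A_i$
enters at station $i$ of the route, and the first bound holds. Here $i$ can be bad only
if $A_i=A_k$ for some $k<i$, and then $\ell_i\leq\ell_k\leq kK+h_i$. This
proves~\eqref{eq:upper}.

\emph{Comparing the bounds.}
If $b$ indices are bad, then \eqref{eq:lower} and~\eqref{eq:upper} give
\[
  bK\ \leq\ \sum_{i=1}^N e_i(h_i-e_i).
\]
The right side is at most $N^3<K$, so $b=0$. Thus $A_1,\dots,A_N$ are exactly the $N$
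agents of the two hubs, and $(h_i)$ is a permutation of $(e_i)$. The right side then
equals $-\frac12\sum_i(h_i-e_i)^2$, which forces $h_i=e_i$ for all $i$. So the values
$e_i$ at the checkpoints passed on the upper track are the labels at the upper hub,
namely $1,\dots,r$, once each. The corresponding sets form an exact cover.
\end{proof}

All lengths and weights in $G^+$ are integers of value $\bigO(N^7)$. Together with
Lemma~\ref{lem:deadline}, this yields:

\begin{theorem}
\label{thm:strong}
\FED is strongly NP-hard on planar graphs, even with velocities in $\{1,2,4\}$ and at
most one agent per node.
\end{theorem}

\section{Convex combinations of time and energy}
\label{sec:combined}

As in~\cite[Theorem~14]{BGM}, we pass to \CD by scaling down the weights until no
delay pays for itself.

\begin{theorem}
For every $\epsilon\in(0,1)$, \CD is NP-hard on trees with three leaves.
\end{theorem}
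\begin{proof}
Consider any schedule on the tree $G^+$ of Section~\ref{sec:trees}. By
Lemma~\ref{lem:deadline}, $\T=2D+\delta$ with $\delta\geq0$. The package reaches $z$ by
time $D+\delta$. The express agent is not there before time $D$, so it carries the
package over a length $X\leq4\delta$ of the path $G$. If fast agents carry it over a
length $F$ of $G$, then $L-F/2-3X/4\leq D+\delta$, which gives $F\geq B-8\delta$. Hence
$\E\geq L+F-X\geq W-12\delta$.

Now multiply all weights by a fixed rational $\rho$ with $0<\rho\leq\epsilon/12$. The
objective value of the schedule becomes
\[
  \epsilon\T+(1-\epsilon)\rho\,\E\ \geq\ 2\epsilon D+(1-\epsilon)\rho W+\epsilon^2\delta .
\]
So this value is at most $2\epsilon D+(1-\epsilon)\rho W$ precisely when $\delta=0$ and
$\E\leq W$. By Lemmas~\ref{lem:deadline} and~\ref{lem:subset}, such a schedule exists
if and only if the \SSum instance has a solution.
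\end{proof}

\section{Discussion}

One node of degree three is enough to impose a deadline, and under a deadline \FED is
hard even when the package has no choice of route. Theorem~\ref{thm:main} uses three
types of agents but large edge lengths, whereas Theorem~\ref{thm:strong} uses small
numbers but cycles and many different weights. We do not know whether hardness
persists for polynomially bounded integers on trees, or for such integers and a
constant number of agent types. Our reductions also do not address the remark
in~\cite{BGM} that the energy is hard to approximate within any constant factor.

\appendix
\section{In-edge handovers in the earlier reduction}
\label{app:earlier}

This appendix explains why the weights in Section~\ref{sec:strong} increase along the
route. None of our proofs depends on it. We use the notation
of~\cite[Appendix~B]{BGM}, for a formula with $x$ variables and $y$ clauses.

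In that construction, slow agents have $(\pv,\pw)=(1,0)$ and all fast agents have
$(\pv,\pw)=(2,1)$. The package must reach a node $u_{x+1}$, at distance $16x^2y^2+xy$
from $s$, by time $16x^2y^2$. Energy $2xy$ is meant to suffice only if the formula is
satisfiable.

However, the last variable occurs at most $y$ times. On one of its two paths, the last
internal node therefore has a private slow agent, at distance $16x^2y^2-4xy+1$. The
edge from that node to $u_{x+1}$ has length $4xy-1$, so this agent, walking without a
stop, reaches $u_{x+1}$ exactly at the deadline. Let the slow agent on $s$ carry the
package all the way to the last fast agent of this path, which stands at distance
$4xy+1$ from $u_{x+1}$. Let the fast agent carry it for a distance $2xy$. This gains the
missing time $xy$, so the fast agent meets the walking slow agent inside the last edge
and hands over. The deadline is met with energy $2xy$, whatever the formula is.

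With equal weights, then, all the catching up can be postponed to the end of the route
at no cost. Increasing weights make postponement expensive, which is the content
of~\eqref{eq:lower}. In Section~\ref{sec:trees} the issue does not arise, because slow
agents have positive weight and cannot afford to walk ahead.

\end{document}
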